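\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{reminder}[lemma]{Reminder}
\newtheorem{example}[lemma]{Example}

\newcommand{\ct}{\mathscr{T}}
\newcommand{\ca}{\mathscr{A}}
\newcommand{\cb}{\mathscr{B}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\cs}{\mathscr{S}}
\newcommand{\cu}{\mathscr{U}}
\newcommand{\ch}{\mathscr{H}}
\newcommand{\fF}{\mathsf{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\la}{\longrightarrow}
\newcommand{\ogen}[1]{\overline{\langle G\rangle}^{[#1]}}
\DeclareMathOperator{\Hom}{Hom}
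\DeclareMathOperator{\Holim}{Holim}
\DeclareMathOperator{\Hocolim}{Hocolim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the passage among the subcategories]
{A short proof that the subcategories of a weakly approximable triangulated category are intrinsic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonaco, Neeman and Stellari proved that the inclusions among the natural subcategories of a weakly approximable triangulated category are invariant under triangulated equivalences, with an extra hypothesis for one inclusion. We give a short proof of the whole theorem, starting from the definitions. The main step is that an equivalence between the subcategories of bounded objects transports compact objects, even unbounded ones, by way of their Postnikov towers. We also show by an example that the extra hypothesis cannot be omitted.
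\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A ring or a scheme has many derived categories, according to the boundedness and finiteness conditions placed on complexes. Rickard~\cite{Rickard} discovered that, for coherent rings, the usual choices all lead to the same notion of derived equivalence. Part of the explanation is that the smaller categories can be recognized inside the larger ones from the triangulated structure alone.

Neeman's weakly approximable triangulated categories~\cite{NeeSingle} provide a general setting for this phenomenon. They include the derived category of any ring, the category $\D_{\mathbf{qc}}(X)$ of any quasi-compact and quasi-separated scheme, and the homotopy category of spectra. Each such category $\ct$ has seven natural subcategories, defined in Section~\ref{S:wa} and related as follows:
\begin{equation}\label{eq:incl}
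\vcenter{\xymatrix@C+35pt@R-5pt{
&\ct&\\
\ct^-\ar@{^{(}->}[ur]&\ct^b\ar@{^{(}->}[u]\ar@{_{(}->}[l]\ar@{^{(}->}[r]&\ct^+\ar@{_{(}->}[ul]\\
\ct^-_c\ar@{^{(}->}[u]&\ct^b_c\ar@{^{(}->}[u]\ar@{_{(}->}[l]&\\
\ct^c\ar@{^{(}->}[u]&\ct^{c,b}\ar@{^{(}.>}[u]\ar@{_{(}->}[l]\ar@/_2pc/@{^{(}->}[uu]&
}}
\end{equation}

\subsection*{The result}

Our purpose is to give a short proof of the main theorem of~\cite{CNS}.

\begin{thmInt}[Canonaco--Neeman--Stellari]\label{thm:main}
Let $\ct$ and $\ct'$ be weakly approximable triangulated categories. Let $\ca\hookrightarrow\cb$ be a solid arrow of \eqref{eq:incl}, and let $\ca'\hookrightarrow\cb'$ be the corresponding arrow for $\ct'$. Then every triangulated equivalence $\fF\colon\cb\la\cb'$ restricts to a triangulated equivalence $\ca\la\ca'$.

The conclusion also holds for the dotted arrow in each of the following cases.
\begin{enumerate}[\upshape(i)]
\item Both $\ct$ and $\ct'$ are coherent (Definition~\ref{D:coherent}).
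\item We have $\ct^c\subseteq\ct^b_c$ and ${}^\perp(\ct^b_c)\cap\ct^-_c=\{0\}$, and likewise for $\ct'$.
\end{enumerate}
\end{thmInt}

The difficult solid arrows are the two that end in $\ct^b$. An equivalence $\fF\colon\ct^b\la{\ct'}^b$ need not be defined on the compact objects of $\ct$, and $\ct^b$ has too few coproducts for the definition of compactness to be used directly. The solution in \cite{CNS} is to identify $\ct^b_c$ with the class of strongly pseudocompact objects, which is defined through filtered colimits in hearts of $t$-structures. This requires the theorem of Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{SS} that the heart of a compactly generated $t$-structure is a locally finitely presented Grothendieck category. It also requires Brown--Comenetz duals, which serve to single out the relevant $t$-structures.

We use none of these tools. A brief argument shows that $\fF$ moves the $t$-structure by a bounded amount. For a compact object $C\in\ct$ we then form
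\[
C'=\Holim\,\fF\big(C^{\geq-m}\big)\in\ct',
\]
and find that $\Hom(C',\fF Y)\cong\Hom(C,Y)$ for all $Y\in\ct^b$. Compactness of a bounded above object can be tested against $\ct^b$, so $C'$ is compact. A compact approximation $C\la X$ now yields a compact approximation $C'\la\fF X$. This settles both difficult arrows, and the arrow $\ct^-_c\hookrightarrow\ct^-$ along with them. The same preliminary lemmas give case (i) of the dotted arrow in a few lines. For that case \cite{CNS} appeals to the theory of completions in \cite{NeeDet}.

Several of the ideas below are borrowed. Recovering bounded above objects from towers of bounded ones is the theme of Neeman's work on metrics \cite{NeeDet,NeeExc}, and the construction of $C'$ is an elementary instance of it. The vanishing criteria of Section~\ref{S:easy} follow a pattern set by Rickard \cite[Section~6]{Rickard}, and one of them is taken from \cite{CNS}. Our proof of case (ii) is a shortened form of the one in \cite[Section~9]{CNS}. Further credits are given along the way. Theorem~\ref{thm:main} is surveyed in \cite{CNSsurvey} and extended to two more subcategories in \cite{CNSmetrics}; both articles refer to \cite{CNS} for the statement above.

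\subsection*{Structure of the paper}

Section~\ref{S:notation} lists the standard facts that we assume. Everything else needed for Theorem~\ref{thm:main} is proved here, including the basic properties of weakly approximable categories in Section~\ref{S:wa}, and no enhancements are used. Section~\ref{S:easy} treats eight of the eleven solid arrows. Section~\ref{S:trunc} contains two lemmas on truncations, which are applied in Section~\ref{S:Tb} to the other three. The dotted arrow is the subject of Section~\ref{S:dotted}, where the proof ends. Section~\ref{S:example} shows that some hypothesis on the dotted arrow is necessary.

\section{Reminder of notation and standard facts}\label{S:notation}

All subcategories are strictly full, all triangles are distinguished and all equivalences are triangulated. A quasi-inverse of $\fF$ is denoted $\fF^{-1}$. The shift is $\Sigma$, and the \emph{fibre} of a morphism is $\Sigma^{-1}$ of its cone. We write $\ca*\cb$ for the subcategory of objects $X$ fitting in a triangle $U\la X\la Z$ with $U\in\ca$ and $Z\in\cb$, and ${}^\perp\ca$ for the subcategory of objects $X$ with $\Hom(X,\ca)=0$. Given an object $G$, we let $\ogen{m,n}$ be the smallest subcategory that contains $\Sigma^{-i}G$ for $m\leq i\leq n$ and is closed under coproducts, extensions and direct summands.

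We freely use the elementary consequences of the axioms: the operation $*$ is associative, the $3\times3$ lemma holds, and coproducts of triangles are triangles. See \cite[Sections~1.1 and~1.3]{BBD} and \cite[Chapter~1]{NeeBook}.

\begin{reminder}\label{R:t}
For $t$-structures we follow \cite[Section~1.3]{BBD}. The truncations of $X$ are written $X^{\leq n}$ and $X^{\geq n}$, and its cohomology objects in the heart are $\ch^n(X)$. Both $\ct^{\leq n}$ and $\ct^{\geq n}$ are closed under extensions and direct summands. The former is closed under coproducts, the latter under products. Suppose that $\bigcap_n\ct^{\leq n}=\{0\}=\bigcap_n\ct^{\geq n}$. Then $X\in\ct^{\leq n}$ if and only if $\ch^j(X)=0$ for all $j>n$, and $X\in\ct^{\geq n}$ if and only if $\ch^j(X)=0$ for all $j<n$ \cite[Proposition~1.3.7]{BBD}.
\end{reminder}

\begin{reminder}\label{R:compact}
Let $\ct$ be a triangulated category with coproducts. An object $C$ is \emph{compact} if $\Hom(C,-)$ respects coproducts, and such objects form a thick subcategory $\ct^c$. For compact $C$ and any sequence $X_1\la X_2\la\cdots$ we have $\Hom(C,\Hocolim X_m)=\varinjlim\Hom(C,X_m)$ \cite[Lemma~2.8]{Nee96}.

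A compact object $G$ is a \emph{compact generator} if only the zero object is annihilated by all the functors
\[
h^i(-):=\Hom(G,\Sigma^i-),\qquad i\in\mathbb{Z}.
\]
In this case $\ct^c$ is the smallest thick subcategory containing $G$ \cite[Lemma~2.2]{Nee92}, and $\ct$ has products by Brown representability \cite[Theorem~3.1]{Nee96}. The homotopy limit of a tower $\cdots\la X_2\la X_1$ is the fibre of $1-\mathrm{shift}\colon\prod X_m\la\prod X_m$. Hence there are exact sequences
\begin{equation}\label{eq:milnor}
0\la{\varprojlim}^1h^{i-1}(X_m)\la h^i(\Holim X_m)\la\varprojlim h^i(X_m)\la0.
\end{equation}
\end{reminder}

\section{Weakly approximable triangulated categories}\label{S:wa}

After recalling the definitions, we show that the functors $h^i$ detect the $t$-structure up to a bounded error. This makes homotopy limits and colimits easy to control.

\subsection{Definitions and basic properties}

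The following notion comes from \cite{NeeSingle}.

\begin{defin}\label{D:wa}
A triangulated category $\ct$ with coproducts is \emph{weakly approximable} if it has a compact generator $G$ and a $t$-structure such that, for some integer $A>0$,
\begin{enumerate}[\upshape(i)]
\item $G\in\ct^{\leq A}$ and $\Hom(G,\ct^{\leq-A})=0$;
\item $\ct^{\leq0}\subseteq\ogen{-A,A}*\ct^{\leq-1}$.
\end{enumerate}
\end{defin}

From now on $\ct$ and $\ct'$ are weakly approximable. We fix data as in the definition for both, and use primes for the data of $\ct'$. The subcategories in \eqref{eq:incl} are $\ct^c$ and
\begin{gather*}
\ct^-=\bigcup_n\ct^{\leq n},\qquad\ct^+=\bigcup_n\ct^{\geq n},\qquad\ct^b=\ct^-\cap\ct^+,\\
\ct^-_c=\bigcap_n\big(\ct^c*\ct^{\leq-n}\big),\qquad\ct^b_c=\ct^-_c\cap\ct^b,\qquad\ct^{c,b}=\ct^c\cap\ct^b.
\end{gather*}

\begin{defin}\label{D:coherent}
The category $\ct$ is \emph{coherent} if there is an integer $N>0$ with
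$\ct^-_c\subseteq(\ct^-_c\cap\ct^{\leq N})*(\ct^b_c\cap\ct^{\geq0})$.
\end{defin}

The next lemma and its corollary are known; compare \cite[Lemma~3.9]{BNP} and \cite[Section~2]{NeeSingle}.

\begin{lemma}\label{L:detect}
Let $X\in\ct$ and $n\in\mathbb{Z}$.
\begin{enumerate}[\upshape(i)]
\item If $X\in\ct^{\leq n}$ then $h^i(X)=0$ for $i>n+A$. If $X\in\ct^{\geq n}$ then $h^i(X)=0$ for $i<n-A$.
\item If $h^i(X)=0$ for all $i>n$ then $X\in\ct^{\leq n+A}$. If $h^i(X)=0$ for all $i<n$ then $X\in\ct^{\geq n-A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows at once from Definition~\ref{D:wa}(i). As $G$ is a generator, it implies $\bigcap_n\ct^{\leq n}=\{0\}=\bigcap_n\ct^{\geq n}$. By Reminder~\ref{R:t} and shifting, (ii) will follow if we show that $\ch^0(X)=0$ whenever $h^i(X)=0$ for all $|i|\leq A$.

For such an $X$ we have $\Hom\big(\ogen{-A,A},X\big)=0$. Choose a triangle $E\la X^{\leq0}\la D$ with $E\in\ogen{-A,A}$ and $D\in\ct^{\leq-1}$. The composite $E\la X^{\leq0}\la X$ vanishes, and it induces an epimorphism on $\ch^0$ because $\ch^0(D)=0$. Hence $\ch^0(X)=0$.
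\end{proof}

\begin{remark}
In \cite{CNS} the subcategories and coherence are defined with any $t$-structure in the \emph{preferred equivalence class}, that is, within a bounded shift of the one whose coaisle is $\{X\mid h^i(X)=0\text{ for }i\leq0\}$. By Lemma~\ref{L:detect} this coaisle lies between $\ct^{\geq1+A}$ and $\ct^{\geq1-A}$. Thus our definitions agree with theirs.
\end{remark}

\begin{corollary}\label{C:basic}
The following hold in $\ct$.
\begin{enumerate}[\upshape(i)]
\item For each $C\in\ct^c$ there is an $n$ with $C\in\ct^{\leq n}$ and $\Hom(C,\ct^{\leq-n})=0$. In particular $\ct^c\subseteq\ct^-_c\subseteq\ct^-$.
\item A coproduct of objects of $\ct^{\geq n}$ lies in $\ct^{\geq n-2A}$.
\item The subcategory $\ct^-_c$ is triangulated, and it contains $\bigcap_n\big(\ct^-_c*\ct^{\leq-n}\big)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The objects with the property in (i) form a thick subcategory containing $G$. Part (ii) follows from Lemma~\ref{L:detect}, since the $h^i$ respect coproducts. The last assertion of (iii) follows from the associativity of $*$.

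Clearly $\ct^-_c$ is stable under shifts. Let $f\colon X\la Y$ be a morphism in $\ct^-_c$, and fix $n$. Choose $E\la X$, and then $\widetilde E\la Y$, with $E,\widetilde E$ compact and both cones in $\ct^{\leq-n}$. By (i) we can arrange that $\Hom(E,-)$ annihilates the second cone. Then $E\la X\la Y$ lifts to a morphism $g\colon E\la\widetilde E$, and the $3\times3$ lemma exhibits the cone of $f$ as an object of $\{\mathrm{cone}(g)\}*\ct^{\leq-n}\subseteq\ct^c*\ct^{\leq-n}$.
\end{proof}

\subsection{Homotopy limits and colimits}

We need one notion of convergence.

\begin{defin}
A sequence of morphisms $(f_m)$ in $\ct$ is \emph{asymptotically invertible} if, for every $n$, the cone of $f_m$ lies in $\ct^{\leq-n}$ for $m\gg0$.
\end{defin}

\begin{remark}\label{R:ai}
By Lemma~\ref{L:detect} it is equivalent to ask that, for every $n$, there be an $m_0$ such that $h^i(f_m)$ is bijective whenever $i\geq-n$ and $m\geq m_0$. Note also that, if $(f_m)$ is asymptotically invertible and $Y\in\ct^+$, then $\Hom(f_m,Y)$ is bijective for $m\gg0$.
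\end{remark}

\begin{lemma}\label{L:limits}
If the transition maps of a sequence $X_1\la X_2\la\cdots$ are asymptotically invertible, then so are the maps $X_m\la\Hocolim X_j$. If the transition maps of a tower $\cdots\la X_2\la X_1$ are asymptotically invertible, then so are the maps $\Holim X_j\la X_m$.
\end{lemma}

\begin{proof}
Given $n$, there is an $m_0$ such that all the systems $h^i(X_m)$ with $i\geq-n-1$ have bijective transition maps for $m\geq m_0$. Now use the equality $h^i(\Hocolim X_j)=\varinjlim h^i(X_j)$ in the first case, and \eqref{eq:milnor} in the second.
\end{proof}

\section{The subcategories defined by vanishing conditions}\label{S:easy}

Eight of the solid arrows can be described by asking when $\Hom(X,\Sigma^iY)$ vanishes for $i\gg0$ or for $i\ll0$. Part (iv) below, together with its proof, is from \cite[Section~5.2]{CNS}. Part (iii) uses the same device, with a product in place of a coproduct.

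\begin{prop}\label{P:easy}
We have the following criteria.
\begin{enumerate}[\upshape(i)]
\item An object $Y\in\ct$ lies in $\ct^-$ (resp.\ $\ct^+$) if and only if, for each $X\in\ct^c$, we have $\Hom(X,\Sigma^iY)=0$ for $i\gg0$ (resp.\ $i\ll0$).
\item Let $\cb$ be one of $\ct^-$, $\ct^-_c$, $\ct^c$. An object $Y\in\cb$ lies in $\ct^b$ if and only if, for each $X\in\cb$, we have $\Hom(X,\Sigma^iY)=0$ for $i\ll0$.
\item An object $X\in\ct^+$ lies in $\ct^b$ if and only if, for each $Y\in\ct^+$, we have $\Hom(X,\Sigma^iY)=0$ for $i\ll0$.
\item An object $X\in\ct^-_c$ lies in $\ct^c$ if and only if, for each $Y\in\ct^-_c$, we have $\Hom(X,\Sigma^iY)=0$ for $i\gg0$.
\end{enumerate}
\end{prop}

\begin{proof}
All the conditions are necessary, by Corollary~\ref{C:basic}(i) and because $\Hom(X,\Sigma^iY)=0$ for $i\ll0$ when $X\in\ct^-$ and $Y\in\ct^+$. For sufficiency in (i) and (ii), take $X=G$ and apply Lemma~\ref{L:detect}(ii).

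In (iii), take $Y=\prod_{m\geq1}\Sigma^m(X^{\geq m})$, which lies in $\ct^{\geq0}$. Since $X^{\geq m}$ is a direct summand of $\Sigma^{-m}Y$, the map $X\la X^{\geq m}$ vanishes for $m\gg0$. Then $X$ is a direct summand of $X^{\leq m-1}$, so it is bounded above.

In (iv), choose triangles $E_m\la X\la D_m$ with $E_m\in\ct^c$ and $D_m\in\ct^{\leq-2m}$, and take $Y=\coprod_{m\geq1}\Sigma^{-m}D_m$. For every $n$, the sum of the terms with $m<n$ lies in $\ct^-_c$ and the sum of the others lies in $\ct^{\leq-n}$. Hence $Y\in\ct^-_c$ by Corollary~\ref{C:basic}(iii). Since $D_m$ is a direct summand of $\Sigma^mY$, the map $X\la D_m$ vanishes for $m\gg0$. Then $X$ is a direct summand of $E_m$, so it is compact.
\end{proof}

\section{Generalities about approximate truncations}\label{S:trunc}

The two lemmas of this section will be applied both to $\ct^b$ and, in the coherent case, to $\ct^b_c$. The following definition covers the two situations.

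\begin{defin}\label{D:trunc}
Let $\cb$ be a triangulated subcategory with $\ct^c\subseteq\cb\subseteq\ct^-$. Put $\cs=\cb\cap\ct^b$, and write $\cs^{\leq n}=\cs\cap\ct^{\leq n}$ and $\cs^{\geq n}=\cs\cap\ct^{\geq n}$. We say that $\cb$ \emph{has approximate truncations} if $\cb\subseteq\ct^{\leq N}*\cs^{\geq0}$ for some integer $N$.
\end{defin}

By shifting, we then have $\cb\subseteq\ct^{\leq k+N}*\cs^{\geq k}$ for every $k\in\mathbb{Z}$. The subcategory $\cb=\ct^-$ always has approximate truncations, with $\cs=\ct^b$. If $\ct$ is coherent then so does $\cb=\ct^-_c$, with $\cs=\ct^b_c$.

The first lemma is a form of Neeman's result that $\ct$ is left-complete \cite{NeeFun}.

\begin{lemma}\label{L:tower}
Suppose that $\cb$ has approximate truncations.
\begin{enumerate}[\upshape(i)]
\item Every $X\in\cb$ is the homotopy limit of a tower in $\cs$ whose transition maps are asymptotically invertible.
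\item If $W\in\ct$ satisfies $\Hom(W,\cs^{\leq-n})=0$, then $\Hom(W,\cb\cap\ct^{\leq-n-1})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We construct maps $p_m\colon X\la X_m$ with $X_m\in\cs$, starting from $X_1=0$. Given $p_m$, pick $k\geq m$ with $X_m\in\ct^{\geq-k+1}$, and choose $p_{m+1}$ with fibre in $\ct^{\leq-k}$. Then $p_m$ vanishes on this fibre, so $p_m=t_mp_{m+1}$ for some $t_m\colon X_{m+1}\la X_m$. The sequence $(p_m)$ is asymptotically invertible, hence so is $(t_m)$ by Remark~\ref{R:ai}. The $p_m$ lift to a map $X\la\Holim X_m$. By Lemma~\ref{L:limits} every $h^i$ inverts this map, so it is an isomorphism.

(ii) Let $X\in\cb\cap\ct^{\leq-n-1}$, and take a tower as in (i). After discarding finitely many terms, the cones of the $p_m$ lie in $\ct^{\leq-n-1}$, and therefore $X_m\in\cs^{\leq-n-1}$. Thus $\Hom(W,-)$ annihilates the outer terms of the triangle $\prod\Sigma^{-1}X_m\la X\la\prod X_m$.
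\end{proof}

The second lemma says that equivalences have finite amplitude. For $\cs=\ct^b_c$ this is the intrinsic nature of the metric in \cite{NeeDet}, where the idea of detecting $\cs^{\geq0}$ with a single object also appears. For $\cs=\ct^b$ it is obtained in \cite[Section~6.1]{CNS} from Brown--Comenetz duality.

\begin{lemma}\label{L:amplitude}
Suppose that $\cb\subseteq\ct$ and $\cb'\subseteq\ct'$ have approximate truncations, and let $\fF\colon\cs\la\cs'$ be an equivalence. There is an integer $a\geq0$ such that, for all $n$,
\[
\fF(\cs^{\geq n})\subseteq{\cs'}^{\geq n-a}\qquad\text{and}\qquad\fF(\cs^{\leq n})\subseteq{\cs'}^{\leq n+a},
\]
and such that the corresponding inclusions hold for $\fF^{-1}$.
\end{lemma}

\begin{proof}
By shifting and by symmetry it suffices to treat $\fF$, with $n=0$. Choose a map $G'\la H'$ with $H'\in\cs'$ and with fibre in ${\ct'}^{\leq-A'-1}$, and choose $b$ with $\fF^{-1}H'\in\ct^{\leq b}$. Let $Y\in\cs^{\geq0}$ be nonzero. As $\fF Y$ is bounded and nonzero, there is a least integer $i$ for which a nonzero map $G'\la\Sigma^i\fF Y$ exists. Lemma~\ref{L:detect}(ii) gives $\Sigma^i\fF Y\in{\ct'}^{\geq-A'}$, so this map factors through $H'$. Hence $\Hom(\fF^{-1}H',\Sigma^iY)\neq0$, which forces $i\geq-b$. We conclude that $\fF Y\in{\ct'}^{\geq-b-A'}$, proving the first inclusion.

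The same argument, applied to $\fF^{-1}$, gives an integer $c$ with $\fF^{-1}({\cs'}^{\geq c})\subseteq\cs^{\geq1}$. Let $X\in\cs^{\leq0}$, and choose a triangle $U\la\fF X\la Z$ with $U\in{\ct'}^{\leq c+N'}$ and $Z\in{\cs'}^{\geq c}$. Then $\Hom(\fF X,Z)\cong\Hom(X,\fF^{-1}Z)=0$. So $\fF X$ is a direct summand of $U$, and lies in ${\ct'}^{\leq c+N'}$.
\end{proof}

\section{The subcategories of $\ct^b$ and of $\ct^-$}\label{S:Tb}

We come to the three remaining solid arrows. We first show that compactness can be tested against bounded objects, and then use this to carry compact approximations across an equivalence.

\subsection{A test for compactness}

Call a family of objects \emph{uniformly bounded} if it is contained in $\ct^{\geq-k}\cap\ct^{\leq k}$ for some $k$. By Corollary~\ref{C:basic}(ii) the coproduct in $\ct$ of such a family is bounded, so it is also the coproduct in $\ct^b$.

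\begin{lemma}\label{L:test}
An object $C\in\ct^-$ is compact provided that
\begin{enumerate}[\upshape(a)]
\item $\Hom(C,\ct^b\cap\ct^{\leq-n})=0$ for some $n$, and
\item $\Hom(C,-)$ respects the coproducts of uniformly bounded families.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:tower}(ii) with $\cb=\ct^-$. After increasing $n$, we have $n>0$, $C\in\ct^{\leq n}$ and $\Hom(C,\ct^{\leq-n})=0$. Thus $\Hom(C,-)$ inverts every morphism whose cone is in $\ct^{\geq n+1}$, and every morphism whose fibre is in $\ct^{\leq-n}$. Put $k=n+2A$. For an arbitrary family $\{Y_\lambda\}$ in $\ct$, consider the maps
\[
Y_\lambda\longleftarrow Y_\lambda^{\leq k}\la\big(Y_\lambda^{\leq k}\big)^{\geq-k}.
\]
The maps on the left have cones in $\ct^{\geq n+1}$, and so does their coproduct, by Corollary~\ref{C:basic}(ii). The maps on the right have fibres in $\ct^{\leq-n}$, and so does their coproduct. Therefore the map $\bigoplus\Hom(C,Y_\lambda)\la\Hom(C,\coprod Y_\lambda)$ is isomorphic to the corresponding map for the uniformly bounded family $\{(Y_\lambda^{\leq k})^{\geq-k}\}$. The latter is bijective by (b).
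\end{proof}

\subsection{Transporting compact objects}

An equivalence $\ct^b\la{\ct'}^b$ cannot be applied to an unbounded object, but it can be applied to the functor which that object corepresents on $\ct^b$.

\begin{defin}
Let $\fF\colon\ct^b\la{\ct'}^b$ be an equivalence. A \emph{partner} of $C\in\ct^-$ is an object $C'\in{\ct'}^-$, together with isomorphisms of abelian groups
\[
\theta_Y\colon\Hom(C,Y)\la\Hom(C',\fF Y)
\]
which are natural in $Y\in\ct^b$.
\end{defin}

\begin{lemma}\label{L:partner}
Every $C\in\ct^-$ has a partner. If $C$ is compact, then so is any partner of $C$.
\end{lemma}

\begin{proof}
Write $C\cong\Holim C_m$ for a tower in $\ct^b$ as in Lemma~\ref{L:tower}(i). By Lemma~\ref{L:amplitude}, the transition maps of the tower $\fF C_m$ are also asymptotically invertible. Put $C'=\Holim\fF C_m$. By Lemma~\ref{L:limits} both $C\la C_m$ and $C'\la\fF C_m$ are asymptotically invertible. Hence $C'\in{\ct'}^-$, and Remark~\ref{R:ai} gives isomorphisms, natural in $Y\in\ct^b$,
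\[
\Hom(C,Y)\cong\varinjlim\Hom(C_m,Y)\cong\varinjlim\Hom(\fF C_m,\fF Y)\cong\Hom(C',\fF Y).
\]

Now let $C$ be compact and let $C'$ be any partner, so that $\Hom(C',-)\cong\Hom(C,\fF^{-1}(-))$ on ${\ct'}^b$. We check the conditions of Lemma~\ref{L:test} for $C'$. Condition (a) follows from Corollary~\ref{C:basic}(i) and Lemma~\ref{L:amplitude}. The latter also shows that $\fF^{-1}$ takes uniformly bounded families to uniformly bounded families. The coproducts of such families are coproducts in ${\ct'}^b$ and $\ct^b$, so the equivalence $\fF^{-1}$ respects them. Condition (b) now follows from the compactness of $C$.
\end{proof}

\begin{prop}\label{P:hard}
Let $\cb$ be $\ct^b$ or $\ct^-$, let $\cb'$ be the corresponding subcategory of $\ct'$, and let $\fF\colon\cb\la\cb'$ be an equivalence. Then
\[
\fF(\cb\cap\ct^-_c)\subseteq{\ct'}^-_c\qquad\text{and}\qquad\fF(\cb\cap\ct^c)\subseteq{\ct'}^c.
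\]
\end{prop}

\begin{proof}
In either case $\fF$ gives an equivalence $\ct^b\la{\ct'}^b$; for $\cb=\ct^-$ this is by Proposition~\ref{P:easy}(ii). Let $a$ be the integer provided for it by Lemma~\ref{L:amplitude}.

Let $X\in\cb$, and let $u\colon C\la X$ be a map with $C$ compact and with cone in $\ct^{\leq-n}$. There exist a partner $C'$ of $C$ and a map $u'\colon C'\la\fF X$ such that
\[
\xymatrix@C+30pt{
\Hom(X,Y)\ar[r]^{\Hom(u,Y)}\ar[d]_{\fF}^{\wr}&\Hom(C,Y)\ar[d]^{\theta_Y}_{\wr}\\
\Hom(\fF X,\fF Y)\ar[r]^{\Hom(u',\fF Y)}&\Hom(C',\fF Y)
}
\]
commutes for all $Y\in\ct^b$. Indeed, if $\cb=\ct^-$ we take $C'=\fF C$ and $u'=\fF u$. If $\cb=\ct^b$ we take any partner and put $u'=\theta_X(u)$. By Lemma~\ref{L:partner} the object $C'$ is compact. Let $D'\in{\ct'}^-$ be the cone of $u'$.

The top row is bijective when $Y\in\ct^b\cap\ct^{\geq2-n}$. Hence, with $r=a+2-n$, the map $\Hom(u',Y')$ is bijective for all $Y'\in{\ct'}^b\cap{\ct'}^{\geq r}$. This class of objects is stable under $\Sigma^{-1}$, so the long exact sequence gives $\Hom(D',Y')=0$ for all its members. Taking $Y'={D'}^{\geq r}$, we obtain
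\[
D'\in{\ct'}^{\leq a+1-n}.
\]
If $X\in\ct^-_c$, then a map $u$ as above exists for every $n$, and therefore $\fF X\in{\ct'}^-_c$. If $X$ is compact, then $u=\mathrm{id}_X$ and a single choice of $u'$ serve for all $n$. Thus $D'\in\bigcap_n{\ct'}^{\leq n}=\{0\}$, and $\fF X\cong C'$ is compact.
\end{proof}

\section{The subcategory $\ct^{c,b}$ of $\ct^b_c$}\label{S:dotted}

In this section we treat the two cases of the dotted arrow, and then assemble the proof of Theorem~\ref{thm:main}.

\subsection{The coherent case}

Here the work has already been done in Section~\ref{S:trunc}.

\begin{prop}\label{P:coherent}
If $\ct$ and $\ct'$ are coherent, then any equivalence $\fF\colon\ct^b_c\la{\ct'}^b_c$ takes $\ct^{c,b}$ into ${\ct'}^{c,b}$.
\end{prop}

\begin{proof}
We use Section~\ref{S:trunc} with $\cb=\ct^-_c$ and $\cb'={\ct'}^-_c$. Let $X\in\ct^{c,b}$. By Corollary~\ref{C:basic}(i) and Lemma~\ref{L:amplitude} we have $\Hom(\fF X,{\cs'}^{\leq-n})=0$ for some $n$. Choose a triangle $E\la\fF X\la D$ with $E$ compact and $D\in{\ct'}^{\leq-n-1}$. Then $D\in{\ct'}^-_c$, so the map $\fF X\la D$ vanishes by Lemma~\ref{L:tower}(ii). Hence $\fF X$ is a direct summand of $E$.
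\end{proof}

\subsection{The case $\ct^c\subseteq\ct^b_c$}

Without coherence Lemma~\ref{L:amplitude} is not available. We will only need an upper bound on the amplitude of $\fF$ on compact objects. It comes from the following lemma, a variant of \cite[Lemma~1.8 and Proposition~1.9]{NeeStrong}.

\begin{lemma}\label{L:finite}
Let $\cc\subseteq\ct^c$ be closed under extensions and direct summands, and suppose that $\Sigma^{-i}G\in\cc$ for all $i\leq A$. Then $\ct^c\cap\ct^{\leq0}\subseteq\cc$.
\end{lemma}

\begin{proof}
Let $\cu$ consist of those $Y\in\ct$ such that every map from a compact object to $Y$ factors through an object of $\cc$. Clearly $\cu$ contains $\cc$ and is closed under coproducts and direct summands.

It is also closed under extensions. Take a triangle $Y_1\la Y\la Y_2$ with $Y_1,Y_2\in\cu$, and a map $f\colon K\la Y$ with $K$ compact. Factor $K\la Y_2$ through some $C_2\in\cc$, and form a triangle $K_1\la K\la C_2$. The composite $K_1\la K\la Y$ lifts to $Y_1$, and hence factors through some $C_1\in\cc$, as $K_1$ is compact. So $f$ factors through the homotopy pushout $C$ of $C_1\longleftarrow K_1\la K$. There is a triangle $C_1\la C\la C_2$ \cite[Lemma~1.4.4]{NeeBook}, and thus $C\in\cc$.

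It follows that $\cu$ contains $\Sigma^j\ogen{-A,A}$ for all $j\geq0$. Iterating Definition~\ref{D:wa}(ii), we get $\ct^{\leq0}\subseteq\cu*\ct^{\leq-n}$ for all $n>0$. By Corollary~\ref{C:basic}(i), a compact $K\in\ct^{\leq0}$ is therefore a direct summand of an object of $\cu$. Then $\mathrm{id}_K$ factors through an object of $\cc$, and $K\in\cc$.
\end{proof}

The object $D$ in the next proof is modelled on the one in \cite[Section~9.2]{CNS}. Since we work directly with $\fF$, we need neither to characterize generators inside $\ct^b_c$ nor to pass a sequence of triangles to the homotopy colimit.

\begin{prop}\label{P:perp}
Suppose that $\ct^c\subseteq\ct^b_c$ and ${}^\perp({\ct'}^b_c)\cap{\ct'}^-_c=\{0\}$. Let $\fF\colon\ct^b_c\la{\ct'}^b_c$ be an equivalence, and let $X\in\ct^b_c$. If $\fF X\in{\ct'}^c$, then $X\in\ct^c$.
\end{prop}

\begin{proof}
Choose $a$ with $\fF G\in{\ct'}^{\leq a-A}$. Apply Lemma~\ref{L:finite} to $\cc=\{K\in\ct^c\mid\fF K\in{\ct'}^{\leq a}\}$ and shift, to obtain
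\begin{equation}\label{eq:bound}
\fF(\ct^c\cap\ct^{\leq-m})\subseteq{\ct'}^{\leq a-m}\qquad\text{for all }m.
\end{equation}
Put $D_0=X$, and inductively choose triangles $K_m\la D_m\la D_{m+1}$ with $K_m$ compact and $D_{m+1}\in\ct^{\leq-m-1}$. They lie in $\ct^b_c$, because $\ct^c\subseteq\ct^b_c$. For $m\geq1$ the triangle shows that $K_m\in\ct^{\leq-m}$, so the maps $\fF D_m\la\fF D_{m+1}$ are asymptotically invertible by \eqref{eq:bound}.

Let $D=\Hocolim\fF D_m$. By Lemma~\ref{L:limits} the maps $\fF D_m\la D$ are asymptotically invertible, and so $D\in{\ct'}^-_c$ by Corollary~\ref{C:basic}(iii). Moreover, for each $Y\in\ct^b_c$ and for $m\gg0$,
\[
\Hom(D,\fF Y)\cong\Hom(\fF D_m,\fF Y)\cong\Hom(D_m,Y)=0.
\]
The hypothesis on $\ct'$ now gives $D=0$. As $\fF X$ is compact, we deduce
\[
\varinjlim\Hom(X,D_m)\cong\varinjlim\Hom(\fF X,\fF D_m)\cong\Hom(\fF X,D)=0.
\]
Thus the composite $X=D_0\la D_m$ vanishes for some $m\geq1$, and $X$ is a direct summand of its fibre. This fibre is an iterated extension of $K_0,\dots,K_{m-1}$, hence compact.
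\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

The hypotheses are symmetric in $\ct$ and $\ct'$, so in each case it is enough to prove that $\fF(\ca)\subseteq\ca'$.

Each criterion in Proposition~\ref{P:easy} refers only to the triangulated structure of the ambient category, and is therefore preserved by $\fF$. Part (i) covers the three arrows ending in $\ct$. Part (ii) covers $\ct^b\hookrightarrow\ct^-$, $\ct^b_c\hookrightarrow\ct^-_c$ and $\ct^{c,b}\hookrightarrow\ct^c$. Parts (iii) and (iv) cover $\ct^b\hookrightarrow\ct^+$ and $\ct^c\hookrightarrow\ct^-_c$.

The other solid arrows are $\ct^-_c\hookrightarrow\ct^-$, $\ct^b_c\hookrightarrow\ct^b$ and $\ct^{c,b}\hookrightarrow\ct^b$, and they are covered by Proposition~\ref{P:hard}. For the dotted arrow, case (i) is Proposition~\ref{P:coherent}, and case (ii) is Proposition~\ref{P:perp} applied to $\fF^{-1}$.\qed

\section{An example}\label{S:example}

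In \cite{CNS} it is left open whether the dotted arrow is always invariant. The following example shows that it is not, even when one of the two categories satisfies both hypotheses (i) and (ii) of Theorem~\ref{thm:main}.

\begin{example}
Let $k$ be a field and let $B=k[x_1,x_2,\dots]$, with every variable in degree $-2$. Consider the graded algebra
\[
R=\begin{pmatrix}k&P\\0&B\end{pmatrix},\qquad\text{where}\quad P=\bigoplus_{j\geq0}\Sigma^{2j}B,
\]
as a dg algebra with zero differential, and let $e_1,e_2$ be its diagonal idempotents. Let $\ct=\D(R)$ be the derived category of right dg modules. Since $R$ lives in nonpositive degrees, $\ct$ is weakly approximable for $G=R$, $A=1$ and the standard $t$-structure: any $X\in\ct^{\leq0}$ receives a map from a coproduct of copies of $R$ which is surjective on $H^0$.

We first claim that $H^*(M)e_2=0$ for all $M\in\ct^b_c$. A compact object $C$ is a direct summand of a semifree dg module $L$ with a finite basis. The differential of $L$ involves only finitely many variables, say $x_1,\dots,x_s$, so $Le_2\cong L_0\otimes_kk[x_{s+1},x_{s+2},\dots]$ for some complex $L_0$. Hence $x_{s+1}$ acts injectively on $H^*(C)e_2$. Suppose that $i$ is minimal with $H^i(M)e_2\neq0$. Choose a map $C\la M$, with $C$ compact, which is bijective on cohomology in degrees $\geq i-2$. Then some variable embeds $H^i(M)e_2$ in $H^{i-2}(M)e_2=0$. This contradiction proves the claim.

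Next, the one-dimensional module $S=e_1R/P$ fits in a triangle
\[
\coprod_{j\geq0}\Sigma^{2j}e_2R\la e_1R\la S.
\]
The first term lies in $\ct^-_c$ and is not compact. Therefore $S$ lies in $\ct^b_c$ and is not compact. For $M\in\ct^b_c$, the triangle and the claim give
\[
\Hom(S,\Sigma^iM)\cong H^i(M)e_1=H^i(M).
\]
These spaces are finite-dimensional: as $Re_1=k$, the spaces $H^i(C)e_1$ are finite-dimensional for compact $C$, and $M$ is approximated by compact objects. Choosing a basis of $H^*(M)$, we see that $M$ is a finite direct sum of shifts of $S$. Taking $M=S$ shows that the graded endomorphism ring of $S$ is $k$.

Consequently $M\mapsto Me_1$ is an equivalence $\ct^b_c\la{\ct'}^b_c$, where $\ct'=\D(k)$. But $\ct^{c,b}=\{0\}$, whereas ${\ct'}^{c,b}={\ct'}^b_c\neq\{0\}$.
\end{example}

\end{document}
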